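\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathds{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\Bra}[1]{\langle\!\langle #1|}
\newcommand{\Ket}[1]{|#1\rangle\!\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{When causal orders can be superposed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coin can decide which of two letters is posted first, and a qubit can decide coherently which of two operations is applied first. Can one also add two orders as vectors, each being a complete process in its own right? Costa proved that this fails for two Markovian unitary processes with equal local dimensions, and left open the cases of memory, unequal dimensions, and more than two terms. Here we show that with memory such superpositions exist, and we determine exactly when. Take any number of parties acting on systems of dimensions $d_i$, with a global past of dimension $D$. There are two causally ordered unitary processes with no order in common and a valid superposition if and only if $D/(d_id_j)$ is an integer larger than one for some pair of parties. Without memory, the prohibition extends further than was known. In arbitrary dimensions, a Markovian unitary process can only be superposed with unitary processes of its own order. When all dimensions are equal, no number of terms produces an indefinite order.
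\end{abstract}

\section{Introduction}

Any two states of a quantum system can be superposed. Transformations are less accommodating, since a linear combination of unitaries is rarely unitary. Processes, which connect several operations and fix the causal relations among them \cite{OCB}, obey still more constraints. It is therefore not obvious that the phrase `superposition of causal orders' can be taken literally.

The standard example of indefinite order is the quantum switch \cite{switch}, in which a qubit determines the order of two operations. As Costa pointed out \cite{Costa}, the two branches of the unitary switch are not valid processes when taken separately, because each accepts only one value of the control. He defined a \emph{pure superposition of two causal orders} as a unitary process that is a linear combination of two valid, differently ordered unitary processes. He then proved that there is none if both terms are Markovian and all local dimensions are equal. He asked what happens with memory, with unequal dimensions, and with more than two terms.

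The closest other results are those of Yokojima, Quintino, Soeda and Murao \cite{YQSM} and of Barrett, Lorenz and Oreshkov \cite{BLO}. They showed that every unitary process with two slots is a direct sum of two ordered circuits. This implies the two-slot case of Costa's theorem, but it does not say which sums of ordered processes are valid, and it fails for three slots. Recent accounts continue to report that opposite orders cannot be superposed directly \cite{review, Maguire}, the exception noted in Ref.~\cite{review} being components that lie in orthogonal subspaces, as in the switch.

Here we address all three questions. Pure superpositions of two causal orders, in precisely Costa's sense, do exist. We find the exact dimensions in which they exist, both for two parties with arbitrary inputs and outputs (Lemma~\ref{two}) and for any number of parties that each return a system of the size they receive (Theorem~\ref{main}). The obstruction in the remaining dimensions comes from an index that is constant along continuous families of unitary processes. We then remove from Costa's theorem the assumption of equal dimensions, together with the assumptions that the second term is Markovian and ordered (Theorem~\ref{markov}). Finally, we treat any number of terms in his original setting (Theorem~\ref{many}).

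\section{Superpositions of gates}\label{gates}

The mechanism behind our examples is visible in a single gate. Take two systems, each of dimension at least two, and let
\begin{equation}
J=\id-2\ket{00}\bra{00}.
\end{equation}
As $J^2=\id$, the combination $\cos t\,\id+\ii\sin t\,J=\ee^{\ii tJ}$ is unitary for every real $t$. It multiplies $\ket{00}$ by the phase $\ee^{-2\ii t}$ relative to the other basis states. If one system enters in the state $(\ket0+\ket1)/\sqrt2$, its final state depends on whether the other enters in $\ket0$ or $\ket1$, unless $\sin t=0$. A superposition can thus interpolate between a gate that transmits signals and one that does not.

It can also create signalling that is absent from both terms. With $Z=\id-2\ket0\bra0$, neither $\id$ nor $Z\otimes Z$ couples the two systems. Yet the same test shows that the unitary
\begin{equation}\label{ZZ}
(\id+\ii Z\otimes Z)/\sqrt2
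\end{equation}
transmits signals between them.

\section{Unitary quantum processes}

We use the process matrix formalism with the conventions of Ref.~\cite{Costa}. There is a past $P$, which has only an output, and a future $F$, which has only an input. In between are $n\geq2$ parties, with input spaces $I_i$ and output spaces $O_i$. All spaces are finite dimensional, and $\dim I_i,\dim O_i\geq2$. We use the letters $P$ and $F$ also for the corresponding Hilbert spaces, and set $D=\dim P$.

A vector $\ket\omega$ in the tensor product of all these spaces is a \emph{valid process} if
\begin{equation}\label{norm}
\bra\omega\chi\ket\omega=1\quad\text{for all}\quad \chi=\rho^P\otimes M^1\otimes\dots\otimes M^n\otimes\id^F,
\end{equation}
where $\rho$ is a state and $M^i\geq0$ satisfies $\tr_{O_i}M^i=\id^{I_i}$. Write $\ket\omega=\Ket G=\sum_j\ket j\otimes G\ket j$, where $G$ maps the product of all outputs to the product of all inputs. For a valid process $G$ is an isometry, as we recall below. The process is \emph{unitary} if $G$ is, that is, if the total input and output dimensions agree \cite{purification}.

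For a unitary process it helps to work in the Heisenberg picture. Define
\begin{equation}
\theta_i(y)=G^\dagger(y^{I_i}\otimes\id)G,\qquad
\Delta_kX=X-\frac{\id^{O_k}}{\dim O_k}\otimes\tr_{O_k}X .
\end{equation}
The $\theta_i$ are mutually commuting unital $*$-representations of the matrix algebras $\LL(I_i)$. The map $\Delta_k$ extracts the part of an operator that is traceless on $O_k$. The known constraints on process matrices \cite{OCB, witness} take the form
\begin{equation}\label{valid}
\Big(\prod_{k\in S}\Delta_k\Big)\Big(\prod_{i\in S}\theta_i(y_i)\Big)=0
\qquad\text{for all nonempty } S\subseteq\{1,\dots,n\}\text{ and all } y_i .
\end{equation}

To see this, note that $\Bra Gx\otimes y\Ket G=\tr(G^\dagger yG\,x^T)$ for $x$ on the outputs and $y$ on the inputs. The affine span of the $M^i$ consists of $\id/\dim O_i$ plus all Hermitian operators with vanishing partial trace over $O_i$, and likewise for $\rho$. Let $x$ be a product of identities and traceless operators, with at least one of the latter. Let $y$ be a product operator that is the identity on $F$ and at every party where $x$ is. Then Eq.~\eqref{norm} makes the trace vanish. Choosing $y=\id$ gives $G^\dagger G\propto\id$, and normalisation fixes the constant to one. Choosing $y$ supported on $S$, and $x$ traceless on each output in $S$, gives Eq.~\eqref{valid}.

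We say that party $k$ \emph{influences} party $i$ if $\Delta_k\theta_i\neq0$. In that case $k$ can signal to $i$ when the others prepare suitable states. A unitary process is \emph{compatible} with a total order of the parties, meaning that there is no signalling to the past, exactly when no party influences an earlier one \cite{combs, BLO}. It is \emph{causally ordered} if it is compatible with some order. Otherwise it is causally nonseparable \cite{BLO}.

Let $W(U_1,\dots,U_n):P\to F$ be the operator that results when party $i$ applies $U_i:I_i\to O_i$. It is linear in each $U_i$, and the correspondence between $\ket\omega$ and $W$ is linear and one-to-one. By Ref.~\cite{YQSM}, a unitary process is compatible with the order $1,\dots,n$ exactly when it is a circuit,
\begin{equation}\label{circuit}
W(U_1,\dots,U_n)=V_n(U_n\otimes\id)V_{n-1}\cdots V_1(U_1\otimes\id)V_0 ,
\end{equation}
where the $V_j$ are unitary and the identities act on memory systems. With a single slot, every unitary process has this form. The circuit is \emph{Markovian} if all memories are one dimensional.

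We will also use \emph{direct sums}. Given unitary processes for the same parties, with pasts $P',P''$ and futures $F',F''$, the map $W'\oplus W''$ is a unitary process with past $P'\oplus P''$ and future $F'\oplus F''$. Indeed, $\chi$ acts as the identity on $F$, so the cross terms in Eq.~\eqref{norm} vanish. One party influences another in the direct sum exactly when it does so in some summand.

\section{Superpositions of unitary processes}

Unless stated otherwise, a \emph{valid superposition} is a valid process
\begin{equation}\label{sup}
\ket\omega=\alpha\ket{\omega_1}+\beta\ket{\omega_2},\qquad\alpha,\beta\neq0,
\end{equation}
where $\ket{\omega_1}$ and $\ket{\omega_2}$ are linearly independent unitary processes on the same spaces. It is then unitary as well. Proportional terms have the same causal relations, so nothing is lost by excluding them. Our starting point is that one valid superposition brings a whole family with it.

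\begin{lemma}\label{path}
For every valid superposition there is a real-analytic family $\ket{\omega(t)}$, $t\in\mathbb R$, of unitary processes that equals $\ket{\omega_1}$, $\ket\omega$, $\ket{\omega_2}$, up to phases, at $t=0,\frac\pi4,\frac\pi2$.
\end{lemma}

\begin{proof}
The three vectors satisfy Eq.~\eqref{norm}, so $\kappa=2\,\mathrm{Re}\,(\alpha^*\beta\bra{\omega_1}\chi\ket{\omega_2})$ equals $1-|\alpha|^2-|\beta|^2$ for every $\chi$. For $\ket{v(t)}=\alpha\cos t\ket{\omega_1}+\beta\sin t\ket{\omega_2}$, the number
\[
q(t)=\bra{v(t)}\chi\ket{v(t)}=|\alpha|^2\cos^2t+|\beta|^2\sin^2t+\kappa\cos t\sin t
\]
is therefore independent of $\chi$. Taking $\chi\propto\id$ shows that $q(t)>0$. Set $\ket{\omega(t)}=\ket{v(t)}/\sqrt{q(t)}$.
\end{proof}

We next need a quantity that cannot change along such a family. It comes from the case of two parties, $A$ and $B$, whose input dimensions we call $a$ and $b$. The following lemma is proved in Appendix~\ref{appA}.\footnote{Part (i) is the decomposition of Refs.~\cite{YQSM, BLO}, with the sector in which neither party influences the other split off. We prove it again in the form needed for (ii) and (iii). The use of coefficient algebras, and the idea of an index that obstructs deformations, are familiar from quantum cellular automata \cite{SW, GNVW}.}

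\begin{lemma}\label{sectors}
Every unitary process with $n=2$ determines mutually orthogonal projectors $R_{AB}$, $R_{BA}$, $Q$ on $P$, summing to $\id$, with the following properties.
\begin{enumerate}
\item[(i)] $R_{AB}\neq0$ exactly when $A$ influences $B$, and $R_{BA}\neq 0$ exactly when $B$ influences $A$. The ranks of $R_{AB}$, $R_{BA}$, $Q$ are multiples of $a$, $b$, $ab$, respectively.
\item[(ii)] The indices $\rank R_{AB}\bmod ab$ and $\rank R_{BA}\bmod ab$ are constant on every continuous family of unitary processes with a connected parameter space.
\item[(iii)] On a real-analytic family parametrised by a connected manifold, each of $\rank R_{AB}$ and $\rank R_{BA}$ takes its maximal value on an open dense set. In particular, the two maxima sum to at most $D$.
\end{enumerate}
\end{lemma}

\section{Superpositions of causal orders}

Two processes are \emph{differently ordered} if there are orders $\sigma_1,\sigma_2$ such that the first is compatible with $\sigma_1$ but not $\sigma_2$, and the second with $\sigma_2$ but not $\sigma_1$ \cite{Costa}. For $n\geq3$, both may still be compatible with a third order. We keep Costa's definition and single out the case where this does not happen.

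\begin{definition}
A \emph{pure superposition of two causal orders} is a valid superposition of two differently ordered unitary processes. It is \emph{strict} if no order is compatible with both terms.
\end{definition}

For $n=2$ every pure superposition is strict, and we can settle the question in all dimensions.

\begin{lemma}\label{two}
Let $n=2$, with equal total input and output dimensions. A pure superposition of two causal orders exists if and only if $D/(ab)$ is an integer larger than one. It can then be chosen causally nonseparable.
\end{lemma}

\begin{proof}
Suppose that only $A$ influences $B$ in $\ket{\omega_1}$, and only $B$ influences $A$ in $\ket{\omega_2}$. Apply Lemma~\ref{sectors} to the family of Lemma~\ref{path}. Since $R_{AB}(\omega_2)=0$, part (ii) shows that $\rank R_{AB}(\omega_1)$ is a multiple of $ab$, and it is nonzero. The same holds for $\rank R_{BA}(\omega_2)$. Hence $ab$ divides $D=\rank R_{AB}(\omega_1)+\rank Q(\omega_1)$, and part (iii) gives
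\begin{equation}\label{tradeoff}
2ab\leq\rank R_{AB}(\omega_1)+\rank R_{BA}(\omega_2)\leq D .
\end{equation}

Conversely, let $D=kab$ with $k\geq2$. We can write $P=\CC^k\otimes I_A\otimes I_B$ and $F=\CC^k\otimes O_A\otimes O_B$. Choose a projector $\Pi\neq0,\id$ on $\CC^k$, put $\Pi^\perp=\id-\Pi$, and define
\begin{align}
W_1(U,V)&=\Pi\otimes\big[(\id\otimes V)\,\ii J\,(U\otimes\id)\big]+\Pi^\perp\otimes U\otimes V,\label{W1}\\
W_2(U,V)&=\Pi\otimes U\otimes V+\Pi^\perp\otimes\big[(U\otimes\id)\,\ii J\,(\id\otimes V)\big].\label{W2}
\end{align}
Here $U$ and $V$ are the operations of $A$ and $B$. The gate $J$ acts on $O_A\otimes I_B$ in the first line and on $I_A\otimes O_B$ in the second.

The process $W_1$ is a circuit in which $A$ acts, the gate $\Pi\otimes\ii J+\Pi^\perp\otimes\id$ is applied, and then $B$ acts. By Sec.~\ref{gates}, $A$ influences $B$ in it. Likewise, $W_2$ is a circuit in the opposite order, in which $B$ influences $A$. Their combinations are
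\begin{multline}\label{family}
\cos t\,W_1+\sin t\,W_2=\Pi\otimes\big[(\id\otimes V)\,\ee^{\ii(\pi/2-t)J}(U\otimes\id)\big]\\
+\Pi^\perp\otimes\big[(U\otimes\id)\,\ee^{\ii tJ}(\id\otimes V)\big].
\end{multline}
This is a direct sum of two unitary circuits, hence a unitary process. For $0<t<\pi/2$ each party influences the other, so it is causally nonseparable.
\end{proof}

The smallest example has two qubit parties and a past of three qubits. Unlike the branches of the switch, $W_1$ and $W_2$ are each normalised for every state of the past. The sum still has two orthogonal sectors, as the theorem of Refs.~\cite{YQSM, BLO} requires. Inequality~\eqref{tradeoff} shows that a further feature of the example is unavoidable: each term must have a sector in which neither party influences the other.

For more parties, we assume for the rest of this section that $I_i=O_i=\CC^{d_i}$ and $\dim F=D$. Inserting unitaries at some parties then leaves a unitary process for the others. In particular, the one-slot case of Eq.~\eqref{circuit} shows that every $d_i$ must divide $D$. Given unitaries $U_1,\dots,U_n$, let $R_{ij}$ be the projector of Lemma~\ref{sectors} for the two-party process obtained by inserting $U_l$ at every $l\neq i,j$. Appendix~\ref{appB} proves two facts about these projectors.

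\begin{lemma}\label{pairs}
For a unitary process with $I_i=O_i$ for all $i$, the following hold.
\begin{enumerate}
\item[(i)] The process is compatible with an order if and only if $R_{ji}=0$ for every choice of unitaries whenever $i$ precedes $j$.
\item[(ii)] Let $i,j,k$ be distinct. If some choice of unitaries gives $R_{ji}=R_{kj}=0$ and $R_{ij}R_{jk}\neq0$, then some choice gives $R_{ik}\neq0$.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{main}
Let $n\geq2$, let party $i$ have input and output dimension $d_i\geq2$, and let $\dim P=\dim F=D$ be a common multiple of the $d_i$. A strict pure superposition of two causal orders exists if and only if $D/(d_id_j)$ is an integer larger than one for some $i\neq j$. It can then be chosen causally nonseparable.
\end{theorem}

\begin{proof}
If such a pair exists, apply Eq.~\eqref{family} to it. Let the other parties act afterwards in a fixed sequence, each on a tensor factor of $\CC^D$ of the appropriate dimension. This preserves validity, the linear relation, and the influences within the pair.

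Now suppose that there is no such pair. Every pair is then either \emph{rigid}, meaning that $d_id_j$ does not divide $D$, or \emph{tight}, meaning that $d_id_j=D$. Take a valid superposition whose terms are compatible with orders $\sigma_1$ and $\sigma_2$. We will find an order compatible with both. Using the family of Lemma~\ref{path}, regard $R_{ij}$ as a function of $\xi=(t,U_1,\dots,U_n)$. The parameter $\xi$ ranges over a connected manifold and the two-party processes depend analytically on it, so all of Lemma~\ref{sectors} applies.

\emph{Rigid pairs.} Let $i$ precede $j$ in $\sigma_1$. At $t=0$ we have $R_{ji}=0$, so $\rank R_{ij}\equiv D\not\equiv0\pmod{d_id_j}$. The index is constant, so $R_{ij}(\xi)\neq0$ for every $\xi$. In particular, $i$ also precedes $j$ in $\sigma_2$. We draw an arrow $i\to j$.

\emph{Tight pairs.} At $t=0$ one of $R_{ij}$, $R_{ji}$ vanishes, so both indices are zero. Hence, for every $\xi$, each of the two projectors is $0$ or $\id$. Write $i\leadsto j$ if $R_{ij}(\xi)=\id$ for some $\xi$. By Lemma~\ref{sectors}(iii), $i\leadsto j$ excludes $j\leadsto i$. We draw an arrow $i\to j$ if $R_{ij}(\xi)=\id$ for some $\xi$ with $t=0$ or $t=\pi/2$.

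No pair carries arrows in both directions. We need two further observations.

\emph{(a) On a set of parties in which every pair is tight, $\leadsto$ has no cycles.} Suppose $i\leadsto j\leadsto k$. By Lemma~\ref{sectors}(iii), there is a single $\xi$ with $R_{ij}=R_{jk}=\id$, and hence $R_{ji}=R_{kj}=0$. Lemma~\ref{pairs}(ii) gives $i\leadsto k$. A transitive, asymmetric relation has no cycles.

\emph{(b) If $i\to j\to k$, with one arrow rigid and one tight, then $i\to k$.} Choose $\xi$ at which the projector of the tight arrow is $\id$ and the process is one of the two terms, $\ket{\omega_s}$. The projector of the rigid arrow is nonzero there, so $R_{ij}R_{jk}\neq0$. Both reverse projectors vanish: for the tight pair by orthogonality, and for the rigid pair because $\ket{\omega_s}$ is compatible with $\sigma_s$. By Lemma~\ref{pairs}(ii), $R_{ik}\neq0$ for $\ket{\omega_s}$ and some unitaries. If $\{i,k\}$ is tight, this is the definition of $i\to k$. If it is rigid, then $i$ precedes $k$ in $\sigma_s$, and again $i\to k$.

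Suppose that the arrows contain a cycle, and take a shortest one. Its length is at least three. Its arrows cannot all be rigid, since rigid arrows agree with $\sigma_1$. They cannot be of both kinds, since (b) would shorten the cycle. So all are tight.

Consider consecutive arrows $i\to j\to k$ on this cycle, and suppose that $\{i,k\}$ is rigid. An arrow $i\to k$ would shorten the cycle. An arrow $k\to i$ would give $k\to j$ by (b), contradicting $j\to k$. Thus $\{i,k\}$ is tight, and $d_i=d_j=d_k=\sqrt D$. All parties on the cycle therefore have dimension $\sqrt D$, so every pair of them is tight. This contradicts (a).

Hence there is a total order extending the arrows. If $i$ precedes $j$ in it, then $R_{ji}=0$ for both terms and all unitaries. For a tight pair this holds because there is no arrow $j\to i$. For a rigid pair it holds because $i$ precedes $j$ in both $\sigma_1$ and $\sigma_2$. By Lemma~\ref{pairs}(i), both terms are compatible with this order.
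\end{proof}

When all $d_i=d$, strict superpositions exist exactly for $D=2d^2,3d^2,\dots$, however many parties there are. Costa's theorem concerns $D=d$.

For $n\geq3$ and all $d_i=d$, dropping strictness adds exactly the value $D=d^2$. Differently ordered terms require a pair on which $\sigma_1$ and $\sigma_2$ disagree, and such a pair cannot be rigid, so $d^2$ divides $D$. For an example with $D=d^2$, let $A$ act on the first factor of $\CC^d\otimes\CC^d$, apply a gate $g$, and let $B$ and $C$ act on the first and second factors. Any further parties act afterwards. The gates $g=\id$ and $g=\ii\,\mathrm{SWAP}$ give processes that are differently ordered with respect to $(C,A,B)$ and $(B,A,C)$, and $(\id+\ii\,\mathrm{SWAP})/\sqrt2$ is unitary. Both terms and their sum are compatible with $(A,B,C)$.

One can also ask when a superposition has indefinite order, whether or not its terms disagree. This has a different threshold.

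\begin{theorem}\label{indefinite}
In the setting of Theorem~\ref{main}, let all $d_i=d$. If $D\leq d^2$ and one term of a valid superposition is causally ordered, then both terms and their superposition are compatible with a common order. If $D>d^2$, there is a causally nonseparable valid superposition of two terms that are compatible with the same order.
\end{theorem}

\begin{proof}
Let $\ket{\omega_1}$ be compatible with $\sigma_1$, and keep the notation of the previous proof. If $D<d^2$ and $i$ precedes $j$ in $\sigma_1$, then $\rank R_{ij}\equiv D\pmod{d^2}$ forces $R_{ij}=\id$ and $R_{ji}=0$ for every $\xi$. If $D=d^2$, every pair is tight. Observation (a) used only the order of $\ket{\omega_1}$, so $\leadsto$ extends to a total order. In both cases, Lemma~\ref{pairs}(i) gives one order compatible with every $\ket{\omega(t)}$.

If $D=md$ with $m>d$, write $P=F=(\CC^d\otimes\CC^{m-d})\oplus(\CC^d\otimes\CC^d)$ and take
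\[
W_1=(VU\otimes\id)\oplus(U\otimes V),\qquad W_2=\ii\big[(VU\otimes\id)\oplus(UZ\otimes ZV)\big].
\]
Both are compatible with $A$ before $B$. In $(W_1+W_2)/\sqrt2$, the first summand is $\ee^{\ii\pi/4}VU\otimes\id$, in which $A$ influences $B$. The second is the circuit in which $B$ acts, the gate \eqref{ZZ} is applied, and then $A$ acts, so $B$ influences $A$. Further parties are appended as before.
\end{proof}

\section{Superpositions without memory}

We return to arbitrary input and output dimensions. The examples above show that Markovianity cannot be dropped for both terms of Costa's theorem. It is enough to keep it for one.

\begin{theorem}\label{markov}
Let $n$ and the dimensions $\dim I_i,\dim O_i\geq2$ be arbitrary. If $\ket{\omega_1}$ in a valid superposition is Markovian, then $\ket{\omega_2}$ and $\ket\omega$ are compatible with the order of $\ket{\omega_1}$. In particular, no pure superposition of two causal orders has a Markovian term.
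\end{theorem}

\begin{proof}
Label the parties in the order of $\ket{\omega_1}$, and let $\theta_i^t$ belong to the analytic family of Lemma~\ref{path}. Markovianity means that $\theta_i^0$ maps $\LL(I_i)$ onto $\LL(O_{i-1})$, where $O_0=P$. So each party influences the next, and $\ket{\omega_1}$ has only one compatible order. It suffices to show that $\Delta_k\theta_i^t=0$ for all $i<k$ and all $t$.

Suppose that this fails for some $k$. Among the maps $\Delta_k\theta_i^t$ with $i<k$ that are not identically zero, let $r\geq1$ be the least order of vanishing at $t=0$. Let $j$ be the largest $i$ attaining it. Eq.~\eqref{valid} with $S=\{k\}$ gives $\Delta_k\theta^t_k=0$, so
\[
\Delta_k\theta_j^t=t^r\phi+O(t^{r+1})\quad\text{with }\phi\neq0,\qquad
\Delta_k\theta_i^t=O(t^{r+1})\quad\text{for }j<i\leq k .
\]
Up to $O(t^{r+1})$, the factors $\theta_i^t$ with $j<i\leq k$ act trivially on $O_k$ and can be taken outside $\Delta_k$. Hence
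\[
\Delta_k\prod_{i=j}^k\theta_i^t(y_i)=t^r\,\phi(y_j)\prod_{i=j+1}^k\theta_i^0(y_i)+O(t^{r+1}).
\]
Now take the coefficient of $t^r$ in Eq.~\eqref{valid} with $S=\{j,\dots,k\}$. It gives
\begin{equation}\label{loop}
\Delta_j\cdots\Delta_{k-1}\big(\phi(y_j)\,x_j\cdots x_{k-1}\big)=0\qquad\text{for all }x_l\in\LL(O_l).
\end{equation}

If an operator $c$ satisfies $\Delta_l(cx)=0$ for all $x\in\LL(O_l)$, then $c=0$. Indeed, $x=\id$ shows that $c$ acts trivially on $O_l$, and a nonzero traceless $x$ then gives $cx=0$. Multiplication by $x_l$ commutes with $\Delta_m$ for $m\neq l$, so we can apply this observation to Eq.~\eqref{loop} one index at a time. We obtain $\phi=0$, a contradiction.
\end{proof}

Finally, we consider more than two terms, in the dimensions of Costa's theorem. One can no longer conclude that the sum is invalid. For $n=2d$, the Amitsur--Levitzki identity \cite{AL} states that
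\[
\sum_\sigma\sgn(\sigma)\,U_{\sigma(n)}\cdots U_{\sigma(1)}=0
\]
for all $d\times d$ matrices. It expresses one Markovian process as a linear combination of $n!-1$ others, all with distinct orders. What remains true is that a valid sum always has a definite order.

\begin{theorem}\label{many}
Let $P$, $F$ and the inputs and outputs of all $n$ parties have the same dimension $d\geq2$. Then every valid process vector is a causally ordered, Markovian, unitary process. In particular, no linear combination of any number of process vectors is a valid process with indefinite causal order.
\end{theorem}

\begin{proof}
The total input and output dimensions agree, so the process is unitary. By Lemma~\ref{sectors}(i) with $D=d$, for each pair and each choice of unitaries one of $R_{ij}$, $R_{ji}$ is $\id$ and the other is $0$. As $d\not\equiv0\pmod{d^2}$, Lemma~\ref{sectors}(ii) shows that the alternative does not depend on the unitaries. Say that $i$ precedes $j$ if $R_{ij}=\id$. This relation is transitive by Lemma~\ref{pairs}(ii), so it is a total order. The process is compatible with it by Lemma~\ref{pairs}(i). In the resulting circuit \eqref{circuit}, every memory has dimension $D/d=1$.
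\end{proof}

The case $n=2$ already follows from Refs.~\cite{YQSM, BLO}. The restriction $D=d$ cannot be relaxed. For $D=md$ with $m\geq2$, the switch $\Pi\otimes VU+\Pi^\perp\otimes UV$ is half the sum of the four ordered unitary processes $\id\otimes VU$, $(2\Pi-\id)\otimes VU$, $\id\otimes UV$ and $(\id-2\Pi)\otimes UV$.

\section{Conclusions}

Two complete unitary processes with opposite causal orders can be superposed. The price is a past large enough to feed two parties in parallel, at least twice over, and memory in both terms. For parties of a common dimension $d$ and a past of dimension $D=md$, there are three sharp conditions. Some number of ordered unitary terms can produce indefinite order exactly when $m\geq2$. Two terms can do so exactly when $m>d$. Two terms with no order in common can be superposed exactly when $m\in\{2d,3d,\dots\}$.

Some questions remain. For $n\geq3$, we have not determined the exact condition when both terms have memory and the parties change the dimension of their systems. For $2\leq m\leq d$, two ordered terms cannot produce indefinite order while four can, and we have not decided the case of three. Our arguments also rely on unitarity, so they do not cover superpositions of isometric processes.

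\appendix

\section{Proof of Lemma \ref{sectors}}\label{appA}

On any space, let $\{\tau_\mu\}$ denote a basis of Hermitian operators with $\tau_0=\id$ and the others traceless. By Eq.~\eqref{valid} for a single party, $\theta_A$ acts trivially on $O_A$ and $\theta_B$ acts trivially on $O_B$. We can therefore expand
\begin{equation}
\theta_A(y)=\sum_\mu\theta_A^\mu(y)\otimes\tau_\mu^{O_B},\qquad
\theta_B(y)=\sum_\nu\theta_B^\nu(y)\otimes\tau_\nu^{O_A},
\end{equation}
with coefficients acting on $P$ and satisfying $\theta_A^\mu(y)^\dagger=\theta_A^\mu(y^\dagger)$, and likewise for $B$. Let $R_{BA}$ project onto the span of the ranges of all $\theta_A^\mu(y)$ with $\mu\neq0$. These operators form a set closed under adjoints, so the kernel $K$ of $R_{BA}$ is their common kernel. Define $R_{AB}$ in the same way from $\theta_B$.

\emph{Part (i).} By definition, $R_{BA}=0$ exactly when $\Delta_B\theta_A=0$, and likewise for $R_{AB}$. Eq.~\eqref{valid} with $S=\{A,B\}$ says that $\theta_A^\mu(y)\theta_B^\nu(y')=0$ for $\mu,\nu\neq0$. Hence $R_{BA}R_{AB}=0$, and $Q=\id-R_{AB}-R_{BA}$ is a projector.

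We claim that these projectors commute with both representations. A vector $v$ lies in $K$ exactly when, for every $y$, there is a vector $v_y$ such that $\theta_A(y)(v\otimes w)=v_y\otimes w$ for all $w\in O_B$. For such a $v$,
\[
\theta_A(y')(v_y\otimes w)=\theta_A(y'y)(v\otimes w)=v_{y'y}\otimes w ,
\]
so $v_y\in K$. Thus $K\otimes O_B$ is invariant under the $*$-representation $\theta_A$, and $R_{BA}$ commutes with $\theta_A$.

Next, expanding $[\theta_A(y),\theta_B(y')]=0$ shows that every $\theta_A^\mu(y)$ commutes with every $\theta_B^\nu(y')$. So $K$ is invariant under all $\theta_B^\nu(y')$, and $R_{BA}$ commutes with $\theta_B$ too. The claim for $R_{AB}$ follows by symmetry.

On the range of $R_{AB}$, which lies in $K$, the map $\theta_A^0$ is a unital representation of the $a\times a$ matrices. Hence $a$ divides $\rank R_{AB}$, and similarly $b$ divides $\rank R_{BA}$. On the range of $Q$, the maps $\theta_A^0$ and $\theta_B^0$ commute and together form a unital representation of the $ab\times ab$ matrices. Therefore
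\begin{equation}\label{multiple}
\text{every projector $E\leq Q$ commuting with $\theta_A$ and $\theta_B$ has rank divisible by $ab$.}
\end{equation}
In particular, this applies to $Q$.

\emph{Part (ii).} We show that the index is locally constant. If not, there are unitary processes $G_m\to G$ with $\rank R_{AB}(G_m)\not\equiv\rank R_{AB}(G)\pmod{ab}$ for every $m$. By compactness, we may pass to a subsequence along which the $R_{AB}(G_m)$ have constant rank and converge to a projector $\Pi$ of that rank.

The coefficients $\theta_A^\mu$, $\theta_B^\nu$ are continuous in the process. Passing to the limit, $\Pi$ commutes with the representations $\theta_A,\theta_B$ of $G$, and
\[
\Pi\,\theta_A^\mu(y)=0,\qquad(\id-\Pi)\,\theta_B^\nu(y)=0\qquad(\mu,\nu\neq0).
\]
These equations say that $R_{AB}(G)\leq\Pi\leq\id-R_{BA}(G)$. Thus $E=\Pi-R_{AB}(G)$ satisfies the hypothesis of \eqref{multiple}. We get $\rank\Pi\equiv\rank R_{AB}(G)\pmod{ab}$, a contradiction. The other index is treated in the same way.

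\emph{Part (iii).} The rank of $R_{AB}$ is the rank of $\sum_{\nu\neq0}\sum_y\theta_B^\nu(y)\theta_B^\nu(y)^\dagger$, where $y$ runs over a basis of $\LL(I_B)$. This matrix is real analytic in the parameters. Its rank is below the maximum exactly where all minors of the maximal order vanish. At least one such minor is not identically zero, so this set is closed and nowhere dense. The same holds for $R_{BA}$. The two open dense sets intersect, and at a common point $R_{AB}$ and $R_{BA}$ are orthogonal projectors on $P$. Hence the two maximal ranks sum to at most $D$. \qed

\section{Proof of Lemma \ref{pairs}}\label{appB}

We describe a process from the viewpoint of one party at a time, as in Ref.~\cite{frames}. Fix unitaries at all parties except $i$. The one-slot case of Eq.~\eqref{circuit} shows that
\begin{equation}\label{pi}
\pi_i(x)=W(\dots,\id,\dots)^\dagger\,W(\dots,x,\dots)=T^\dagger(x\otimes\id)T
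\end{equation}
for a unitary $T:P\to\CC^{d_i}\otimes\CC^{D/d_i}$. Thus $\pi_i$ is a unital $*$-representation on $P$, which in general depends on the other unitaries.

We first record three facts. Let $w$ be a two-party process with $R_{BA}=0$, so that it is a circuit $w(U,V)=V_2(V\otimes\id)V_1(U\otimes\id)V_0$. Direct substitution gives the first:
\begin{equation}\label{factor}
w(U,V)=w(\id,V)\,w(\id,\id)^\dagger\,w(U,\id).
\end{equation}

The second concerns any set of operators $X=\sum_\mu\tau_\mu\otimes X_\mu$ on $\CC^d\otimes M$. The common kernel $N$ of the commutators $[x\otimes\id,X]$, over all $x$ and all $X$ in the set, is
\begin{equation}\label{kernel}
N=\CC^d\otimes\bigcap_{X}\bigcap_{\mu\neq0}\ker X_\mu .
\end{equation}
The right side is clearly contained in $N$. For the converse, the identity $[x,X]x'=[xx',X]-x[x',X]$ shows that $N$ is invariant under all $x'\otimes\id$. So $N=\CC^d\otimes N_0$ for some subspace $N_0$. For $v\in N_0$ we then have $\sum_\mu[x,\tau_\mu]\otimes X_\mu v=0$ for all $x$. No nonzero traceless matrix commutes with every $x$, so $X_\mu v=0$ for $\mu\neq0$.

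For the third, return to the circuit $w$, and let $\pi_A,\pi_B$ be its representations with the identity at the other party. Identify $P$ with $\CC^{d_A}\otimes M$ through $V_0$. Then $\pi_A(x)=x\otimes\id$, while $\pi_B(y)=V_1^\dagger(y\otimes\id)V_1$, which we expand as $\sum_\nu\tau_\nu\otimes m_\nu(y)$. In the notation of Appendix~\ref{appA}, $\theta_B^\nu(y)=\id\otimes m_\nu(y)$. Eq.~\eqref{kernel} now shows that
\begin{equation}\label{comm}
\ker R_{AB}=\bigcap_{x,y}\ker\,[\pi_A(x),\pi_B(y)]\qquad\text{whenever }R_{BA}=0 .
\end{equation}
The right side is symmetric in $A$ and $B$. It can therefore be evaluated by Eq.~\eqref{kernel} in the tensor factorisation of either party.

\emph{Part (i).} Inserting unitaries in a circuit leaves a circuit in the induced order, which proves one direction. Conversely, label the parties in the given order and suppose that $R_{ji}=0$ whenever $i<j$. By Eq.~\eqref{factor}, $\pi_i$ does not depend on $U_j$ for any $j>i$. Replacing $U_1,U_2,\dots$ by the identity in turn, we find
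\[
W(U_1,\dots,U_n)=W(\id,\dots,\id)\,\pi_n(U_n)\cdots\pi_1(U_1),
\]
where each $\pi_i$ is evaluated with identities at all other parties. Unitaries span the matrix algebras, so this holds for all arguments. By Eq.~\eqref{pi}, the right side is a circuit in the given order.

\emph{Part (ii).} Insert the given unitaries at the remaining parties, and call $i,j,k$ respectively $A,B,C$. Absorb the given unitaries of these three into the process, so that the hypothesis holds with identities inserted. Compose with a unitary on $F$, so that $W(\id,\id,\id)=\id$. Neither step changes the projectors.

Let $\pi_A,\pi_B,\pi_C$ be the representations with identities at the other parties. Write $P=\CC^{d_B}\otimes M$ so that $\pi_B(V)=V\otimes\id$, which we abbreviate to $V$. For unitaries $U,U'$, put $X=\pi_A(U)$ and $Y=\pi_C(U')$. Since $R_{BA}=R_{CB}=0$, Eq.~\eqref{factor} gives
\[
W(U,V,\id)=VX,\qquad W(\id,V,U')=YV .
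\]

Suppose that $R_{AC}=0$ for every unitary $V$. Apply Eq.~\eqref{factor} to the pair with $C$ first and $A$ second:
\begin{equation}\label{cubic}
W(U,V,U')=W(U,V,\id)\,W(\id,V,\id)^\dagger\,W(\id,V,U')=VXV^\dagger YV .
\end{equation}
The left side is linear in $V$. Take $V=g(p+zq)h$, where $g,h$ are unitary, $|z|=1$, $q=\ket0\bra0$ and $p=\id-q$. The right side of Eq.~\eqref{cubic} is then a Laurent polynomial in $z$, whose coefficient of $z^{-1}$ must vanish:
\[
p\,(hXh^\dagger)\,q\,(g^\dagger Yg)\,p=0 .
\]
As $g$ and $h$ are independent and arbitrary, the operators $\bra uX\ket v$ and $\bra{u'}Y\ket{v'}$ on $M$ satisfy
\[
\bra uX\ket v\,\bra{u'}Y\ket{v'}=0\qquad\text{whenever }u\perp v\text{ and }u'\perp v' .
\]

The matrices $\ket v\bra u$ with $u\perp v$ span the traceless matrices. Writing $X=\sum_\mu\tau_\mu\otimes X_\mu$ and $Y=\sum_\nu\tau_\nu\otimes Y_\nu$, we conclude that $X_\mu Y_\nu=0$ for all $\mu,\nu\neq0$ and all $U,U'$. By Eqs.~\eqref{kernel} and \eqref{comm}, the kernel of $R_{AB}$ is $\CC^{d_B}$ tensored with the common kernel of these $X_\mu$. The $Y_\nu$ form a set closed under adjoints, so the range of $R_{BC}$ is $\CC^{d_B}$ tensored with the span of their ranges. Hence $R_{AB}R_{BC}=0$, contrary to the hypothesis. \qed

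\end{document}
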